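\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Lie}{\mathcal L}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{KIDs do not mind caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which vector fields on the boundary of the causal future of a point, in a globally hyperbolic vacuum spacetime, extend to Killing or homothetic fields on the whole of that future. The cone may have arbitrary caustics and creases. We also treat null hypersurfaces issued from a compact surface, and Lipschitz achronal boundaries of any causal character.
\end{abstract}

\tableofcontents

\section{Introduction}

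Killing Initial Data (KIDs) encode a symmetry of a spacetime on an initial hypersurface. The spacelike theory is classical~\cite{Moncrief,Coll,BC}, and general propagation criteria are given in~\cite{Racz}. Chru\'sciel and Paetz~\cite{CP} found the KID equations on a light-cone and on two intersecting null hypersurfaces. Paetz~\cite{Paetz} extended these to the conformal field equations. Mars and S\'anchez-P\'erez~\cite{MS} included homotheties, expressed the equations for two null hypersurfaces through abstract data, and treated spacelike-characteristic data.

In these works the null hypersurfaces are smooth away from their vertex or initial intersection. The results therefore stop where generators focus or cross. The usual method is to solve a wave equation for a candidate field $X$ and check that $\Lie_Xg$ vanishes initially. On a non-smooth cone the available theory~\cite{Hormander,BTW} gives a finite-energy solution, which is too rough for $\Lie_Xg$ to have a trace there. In this paper we remove the smoothness restriction by a different argument.

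Throughout, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $n+1$ with
\[
R_{\mu\nu}=\lambda g_{\mu\nu}\,,\qquad\lambda\in\R\,.
\]
We fix a constant $c$ with $\lambda c=0$ and look for solutions of
\begin{equation}\label{hom}
\Lie_Xg=2c\,g\,.
\end{equation}
Killing vectors correspond to $c=0$. A field is called smooth on the closure of an open set if all its derivatives extend continuously to that closure.

\subsection{Light-cone}

Let $C_O=\partial J^+(O)$, so that $D^+(C_O)=J^+(O)$. Every $p\in C_O\setminus\{O\}$ is reached from $O$ by one or more null geodesics, its \emph{generators}. We call $p$ \emph{regular} if it has exactly one generator and is not conjugate to $O$ along it. We call $p$ a \emph{crease point} if it has exactly two and is conjugate to $O$ along neither.

The regular points form a smooth null hypersurface $C_O^\reg$. We write $\ell$ for an affinely parameterized generator field, $k$ for any vector with $g(\ell,k)=1$, $\chi$ for the null second fundamental form, and $\tau$ for its trace.

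The crease points form a spacelike submanifold of codimension two, along which two sheets of $C_O^\reg$, with generators $\ell_1$ and $\ell_2$, meet. Its connected components will be called \emph{creases}. A crease is \emph{horizon-like} if at each of its points, and on both sheets, $\chi$ vanishes to infinite order along the generator. Such a crease is in particular totally geodesic.

The main theorem is the following.

\begin{theorem}\label{Tcone}
Let $n\ge3$ and let $Y$ be a smooth spacetime vector field along $C_O^\reg$. A smooth solution $X$ of \eqref{hom} on $J^+(O)$ with $X=Y$ on $C_O^\reg$ exists if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] For all $v,w$ tangent to $C_O^\reg$,
\begin{equation}\label{K1}
g(\nabla_vY,w)+g(\nabla_wY,v)=2c\,g(v,w)\,.
\end{equation}
\item[(ii)] On $C_O^\reg$,
\begin{equation}\label{K2}
g(\nabla_\ell\nabla_\ell Y,k)=R(Y,\ell,\ell,k)\,.
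\end{equation}
\item[(iii)] $Y$ extends continuously to the creases.
\item[(iv)] At one point of each horizon-like crease,
\begin{equation}\label{K3}
g(\nabla_{\ell_1}Y,\ell_2)+g(\nabla_{\ell_2}Y,\ell_1)=2c\,g(\ell_1,\ell_2)\,.
\end{equation}
\end{enumerate}
The solution is unique. Condition (ii) follows from (i) on the closure of $\{\tau\ne0\}$. If $\tau$ has no zero of infinite order along any generator, end points included, then (i) and (iii) suffice.
\end{theorem}

Under (i) and (ii), $Y$ is a Jacobi field along each generator, so the one-sided derivatives in \eqref{K3} exist. For $c=0$ and a cone without cut points one recovers~\cite[Theorem~1.1]{CP} in the globally hyperbolic setting, without its continuity assumption at $O$.

Nothing is imposed at the vertex, at caustics, or where three or more generators meet, and no genericity of these singularities is assumed. For instance, if $\tau$ has only zeros of finite order, every continuous $Y$ on $C_O$ which is smooth on $C_O^\reg$ and solves \eqref{K1} there extends to all of $J^+(O)$.

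Theorem~\ref{Tcone} is proved in Section~\ref{ssproof}. In Section~\ref{ssspecial} we give an algebraic form of the conditions, and show that KIDs on a compact cone determine a symmetry of all of $M$. We also show that the theorem is false for $n=2$, a case in which it was expected to hold in~\cite{CP}.

\subsection{Two intersecting null hypersurfaces}

Let $S$ be a compact, acausal, spacelike submanifold of codimension two, and let $C_S=\partial J^+(S)$. Near $S$ this set consists of two null hypersurfaces $N_1,N_2$ with generators $\ell_1,\ell_2$, where the labels may be only local. Regular points and creases are defined as before, using normal null geodesics and focal points.

\begin{theorem}\label{Tsurf}
Let $n\ge2$. Let $Y$ be smooth along $C_S^\reg$, and smooth up to $S$ on $N_1$ and $N_2$ with the same values on $S$. Then $Y$ is the restriction of a smooth solution of \eqref{hom} on $J^+(S)$ if and only if (i)--(iv) hold for $C_S$ and, everywhere on $S$, one has \eqref{K3} and
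\begin{equation}\label{K4}
g\big(\nabla_v\nabla_{\ell_1}Y-\nabla_{\nabla_v\ell_1}Y,\ell_2\big)=R(Y,v,\ell_1,\ell_2)\,,\qquad v\in TS\,.
\end{equation}
\end{theorem}

The conditions on $S$ are those of the smooth theory~\cite{CP,MS}. What is new is that the solution exists on all of $J^+(S)$. The proof is in Section~\ref{ssurf}, where we also see that (iv) cannot be omitted.

\subsection{Achronal boundaries}

Both theorems rest on a result which is insensitive to the causal character of the initial surface. By a \emph{jet} we mean a pair $s=(Y,F)$ of a vector and a bilinear form with $F_{\mu\nu}+F_{\nu\mu}=2c\,g_{\mu\nu}$. The jet $(X,\nabla X)$ of a solution of \eqref{hom} satisfies, for every $v$, the Killing transport equations~\cite{Kostant,Geroch}
\begin{equation}\label{T}
v^\mu\nabla_\mu Y_\nu=v^\mu F_{\mu\nu}\,,\qquad
v^\mu\nabla_\mu F_{\nu\rho}=v^\mu R_{\sigma\mu\nu\rho}Y^\sigma\,.
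\end{equation}
Recall that a closed set is \emph{past compact} if it meets every $J^-(p)$ in a compact set.

\begin{theorem}\label{Tlip}
Let $n\geq2$, and let $\Omega\subset M$ be open, with $I^+(\Omega)\subset\Omega$ and $\overline\Omega$ past compact. Let $s$ be a locally Lipschitz jet along $\Sigma=\partial\Omega$ which satisfies \eqref{T} for all $v\in T_p\Sigma$ at almost every $p\in\Sigma$. Then there is a unique smooth solution $X$ of \eqref{hom} on $\overline\Omega$ with $(X,\nabla X)=s$ on $\Sigma$. If $M\setminus\Omega$ is future compact, $X$ extends to a solution on $M$.
\end{theorem}

The idea is to use $s$ to cut and reglue the spacetime infinitesimally along $\Sigma$. This is a linear version of Penrose's construction of impulsive waves~\cite{Penrose}; compare~\cite{BO}. It produces a distributional solution of the linearized Einstein equations with past compact support. A standard de Donder gauge argument (cf.~\cite{FH}) shows that such a solution is pure gauge, and the gauge vector turns out to be $X$.

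\section{The light-cone case}

\subsection{Conventions}

We use $[\nabla_\mu,\nabla_\nu]V^\rho=R^\rho{}_{\sigma\mu\nu}V^\sigma$ and $R_{\sigma\nu}=R^\rho{}_{\sigma\rho\nu}$. For a symmetric tensor $h$, the linearized connection and Ricci tensor are
\begin{align*}
\Gamma'[h]_{\mu\nu\rho}&=\tfrac12(\nabla_\mu h_{\nu\rho}+\nabla_\nu h_{\mu\rho}-\nabla_\rho h_{\mu\nu})\,,\\
R'[h]_{\nu\sigma}&=\nabla^\rho\Gamma'[h]_{\nu\sigma\rho}-g^{\mu\rho}\nabla_\nu\Gamma'[h]_{\mu\sigma\rho}\,.
\end{align*}
For every vector field $U$, smooth or distributional,
\begin{equation}\label{gauge}
\Gamma'[\Lie_Ug]_{\mu\nu\rho}=\nabla_\mu\nabla_\nu U_\rho-R_{\sigma\mu\nu\rho}U^\sigma\,,\qquad
R'[\Lie_Ug]=\lambda\Lie_Ug\,.
\end{equation}

If $\Omega$ is as in Theorem~\ref{Tlip}, then $J^+(\overline\Omega)=\overline\Omega$. Moreover, every point of $\partial\Omega$ has a chart $(-T,T)\times\mathcal B$, with $\mathcal B\subset\R^n$ a ball, in which
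\begin{equation}\label{chart}
\Omega=\{x^0>f(x)\}\,,\qquad f\text{ Lipschitz},\quad |f|<T/2\,,
\end{equation}
and $\partial_0$ is timelike~\cite[Chapter~14]{ONeill}.

We need one fact about wave equations~\cite[Sections~3--4]{Bar}. A normally hyperbolic operator $P$ on $M$ is a bijection of the space of distributional sections with past compact support, and $\operatorname{supp}P^{-1}u\subset J^+(\operatorname{supp}u)$.

\subsection{Proof of Theorem~\ref{Tlip}}

Let $\theta$ be the characteristic function of $\Omega$. Its gradient $\theta_\mu=\nabla_\mu\theta$ is a measure on $\Sigma$, equal to $(dx^0-df)\,\delta(x^0-f)$ in the chart \eqref{chart}. Set
\[
a_{\mu\nu}=\theta_\mu Y_\nu\,,\qquad b_{\mu\nu\rho}=\theta_\mu F_{\nu\rho}\,,\qquad
h_{\mu\nu}=a_{\mu\nu}+a_{\nu\mu}+2c\,\theta g_{\mu\nu}\,.
\]

\emph{Step 1: $h$ solves the linearized equations.}
For a Lipschitz function $\phi(x)$ on $\mathcal B$ we have $d(\phi\,d\theta)=d\phi\wedge d\theta$. This follows by mollification in $x$, since the mollified functions converge uniformly and their gradients converge boundedly almost everywhere. The right-hand side involves only derivatives tangent to $\Sigma$. Hence \eqref{T} gives the distributional identities
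\begin{align}
d_{\mu\nu\rho}:=\nabla_\mu a_{\nu\rho}-\nabla_\nu a_{\mu\rho}&=b_{\nu\mu\rho}-b_{\mu\nu\rho}\,,\label{da}\\
\nabla_\mu b_{\nu\sigma\rho}-\nabla_\nu b_{\mu\sigma\rho}&=R_{\alpha\mu\sigma\rho}a_\nu{}^\alpha-R_{\alpha\nu\sigma\rho}a_\mu{}^\alpha\,.\label{db}
\end{align}
By definition,
\[
2\Gamma'[h]_{\mu\nu\rho}=2\nabla_\mu a_{\nu\rho}-d_{\mu\nu\rho}+d_{\mu\rho\nu}+d_{\nu\rho\mu}
+2c(\theta_\mu g_{\nu\rho}+\theta_\nu g_{\mu\rho}-\theta_\rho g_{\mu\nu})\,.
\]
Inserting \eqref{da} and $b_{\mu\nu\rho}+b_{\mu\rho\nu}=2c\,\theta_\mu g_{\nu\rho}$ gives
\begin{equation}\label{Gh}
\Gamma'[h]_{\mu\nu\rho}=\nabla_\mu a_{\nu\rho}+b_{\mu\nu\rho}\,.
\end{equation}
The two terms on the right contribute to $R'[h]_{\nu\sigma}$, respectively,
\begin{align*}
[\nabla_\rho,\nabla_\nu]a_\sigma{}^\rho&=\lambda a_{\sigma\nu}-R_{\alpha\sigma\rho\nu}a^{\alpha\rho}\,,\\
g^{\mu\rho}(\nabla_\mu b_{\nu\sigma\rho}-\nabla_\nu b_{\mu\sigma\rho})&=\lambda a_{\nu\sigma}+R_{\alpha\sigma\rho\nu}a^{\alpha\rho}\,,
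\end{align*}
where the second line is the trace of \eqref{db}. Since $\lambda c=0$, their sum is $R'[h]=\lambda h$.

\emph{Step 2: $h$ is pure gauge.}
Let $U$ be the solution, supported in $\overline\Omega$, of
\[
(\Box+\lambda)U_\nu=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu\tr h\,.
\]
Then $\hat h=h-\Lie_Ug$ satisfies $\nabla^\mu\hat h_{\mu\nu}=\frac12\nabla_\nu\tr\hat h$, and $R'[\hat h]=\lambda\hat h$ by \eqref{gauge}. Together these give
\[
\Box\hat h_{\mu\nu}+2R_{\mu\alpha\nu\beta}\hat h^{\alpha\beta}=0\,.
\]
The support of $\hat h$ is past compact, so $\hat h=0$. In particular $\Lie_Ug=2c\,g$ in $\Omega$.

\emph{Step 3: regularity and boundary values.}
Put $G_{\mu\nu}=\nabla_\mu U_\nu-a_{\mu\nu}$. By \eqref{gauge} and \eqref{Gh},
\[
\nabla_\mu U_\nu-G_{\mu\nu}=\theta_\mu Y_\nu\,,\qquad
\nabla_\mu G_{\nu\rho}-R_{\sigma\mu\nu\rho}U^\sigma=\theta_\mu F_{\nu\rho}\,.
\]
In the chart \eqref{chart} the pair $\Psi=(U,G)$ thus solves
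\begin{equation}\label{first}
\partial_\mu\Psi+M_\mu\Psi=\theta_\mu s\,,
\end{equation}
with smooth matrices $M_\mu$. Let $\Phi$ be a smooth invertible solution of $\partial_0\Phi+M_0\Phi=0$. The distribution $\Phi^{-1}\Psi-\theta\,(\Phi^{-1}s)(f(x),x)$ is independent of $x^0$ and vanishes for $x^0<-T/2$. Therefore
\[
\Psi=\theta\,\Phi(x^0,x)\,\Phi^{-1}(f(x),x)\,s(f(x),x)\,.
\]
So $\Psi|_\Omega$ extends continuously to $\Sigma$, with value $s$. In $\Omega$ the homogeneous system \eqref{first} shows that $\Psi$ is smooth, and expresses all its derivatives as smooth matrices applied to $\Psi$. Hence $X=U|_\Omega$ is smooth on $\overline\Omega$ and has the required jet.

Every point of $\Omega$ is joined to $\Sigma$ by a timelike curve, so uniqueness follows from \eqref{T}. If $M\setminus\Omega$ is future compact, the time-reversed construction gives $\Psi^-$, supported in $M\setminus\Omega$, which solves \eqref{first} with right-hand side $-\theta_\mu s$. Then $\Psi+\Psi^-$ solves the homogeneous system on $M$. It is therefore smooth, and it provides the extension. \qed

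\subsection{Transport along the generators}

Let $N$ be a smooth null hypersurface and let $Y$ satisfy \eqref{K1} along $N$. There is a unique jet $s=(Y,F)$ along $N$ with $F(v,\cdot)=g(\nabla_vY,\cdot)$ for $v\in TN$, because the remaining components of $F$ are fixed by its symmetric part. We call it \emph{the jet of $Y$}. For $v,w\in TN$ set
\[
B(v,w)=(\nabla_vF)(w,k)-R(Y,v,w,k)\,.
\]
Condition \eqref{K2} reads $B(\ell,\ell)=0$.

Write $\ell=\partial_r$, and let $e_A$ be $n-1$ orthonormal vectors tangent to $N$ and parallel along $\ell$. Points 1 and 2 of the next lemma, and the first equation in point 3, have counterparts in~\cite{CP,MS}. We need the trace-free part of $B_{AB}=B(e_A,e_B)$ as well.

\begin{lemma}\label{LB}
$B$ is symmetric, and for $v,w\in TN$ and any $\eta$,
\begin{equation}\label{Bform}
(\nabla_vF)(w,\eta)-R(Y,v,w,\eta)=B(v,w)\,g(\ell,\eta)\,.
\end{equation}
In particular $s$ satisfies \eqref{T} along $N$ if and only if $B=0$. Furthermore:
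\begin{enumerate}
\item $\tau B(\ell,\ell)=0$.
\item If $B(\ell,\ell)\equiv0$, then $(\partial_r+\tau)\big(B(\ell,J)\big)=0$ for every field $J$ tangent to $N$ and commuting with $\ell$.
\item If $B(\ell,\cdot)\equiv0$, then, summing over $C$,
\[
(\partial_r+\tau)B_{CC}=0\,,\qquad(2\partial_r+\tau)B_{AB}=-\chi_{AB}B_{CC}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Locally choose a defining function $u$ of $N$ with $\nabla u=\ell$ on $N$. Extend $Y$ to a field $X$ with $\nabla X=F$ on $N$. Then $A=\Lie_Xg-2c\,g$ vanishes on $N$, so $A=uq$ with $q$ smooth. By \eqref{gauge}, for $v\in TN$ and any $\xi,\eta$,
\begin{align*}
(\nabla_vF)(\xi,\eta)-R(Y,v,\xi,\eta)&=\Gamma'[A](v,\xi,\eta)\\
&=\tfrac12\big(g(\ell,\xi)\,q(v,\eta)-g(\ell,\eta)\,q(v,\xi)\big)\,.
\end{align*}
Thus $B=-\frac12q|_{TN\times TN}$, and \eqref{Bform} follows. A two-form vanishing on all pairs $(w,\eta)$ with $w\in TN$ is zero, which proves the claim about \eqref{T}.

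Since $R'[g]=0$ and $\lambda c=0$, we have $R'[A]=\lambda A$, and this vanishes on $N$. On $N$ we also have $\Box u=\tau$ and
\[
\nabla_\alpha\nabla_\beta A_{\mu\nu}=(\nabla_\alpha\nabla_\beta u)\,q_{\mu\nu}+\ell_\alpha\nabla_\beta q_{\mu\nu}+\ell_\beta\nabla_\alpha q_{\mu\nu}\,.
\]
With $p=q(\ell,\cdot)$, the equation $R'[A](v,w)=0$ for $v,w\in TN$ becomes
\begin{equation}\label{master}
2(\nabla_\ell q)(v,w)+\tau q(v,w)+\chi(v,w)\tr q=(\nabla_vp)(w)+(\nabla_wp)(v)\,.
\end{equation}
Taking $v=w=\ell$ gives point 1.

If $p(\ell)\equiv0$, then $(\nabla_Jp)(\ell)=-p(\nabla_\ell J)$. So \eqref{master} with $(v,w)=(\ell,J)$ reads $\partial_r(p(J))+\tau p(J)=0$, which is point 2.

Finally suppose that $p$ vanishes on $TN$, and take $k$ null and orthogonal to the $e_A$. Then $p=p(k)\,g(\ell,\cdot)$, the right-hand side of \eqref{master} is $2p(k)\chi(v,w)$, and $\tr q=2p(k)+q_{CC}$. This gives the second equation of point 3. The first is its trace.
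\end{proof}

By \eqref{Bform}, $B(\ell,\ell)=0$ implies that $Y$ is a Jacobi field along the generators.

\subsection{The free data at the vertex}

The conformal geometry of the sphere of directions enters here as in~\cite[Section~2.3]{CP}.

\begin{lemma}\label{Lvertex}
Let $n\ge3$ and let $Y$ satisfy (i) and (ii). Then the jet of $Y$ has a limit at $O$ and satisfies \eqref{T} along $C_O^\reg$.
\end{lemma}

\begin{proof}
Fix a future unit timelike $e_0\in T_OM$. For unit $\omega\perp e_0$ put $l=e_0+\omega$ and $E(r,\omega)=\exp_O(rl)$. Let $\gamma_{AB}$ be the round metric in coordinates $x^A$ on $S^{n-1}$, and let $D$ be its connection. Identify the tangent spaces along each generator with $T_OM$ by parallel transport. Then
\[
\ell=l\,,\qquad J_A:=\partial_AE=r\,\partial_Al+O(r^3)\,,\qquad\nabla_{J_A}=\partial_A+O(r^2)\,.
\]

As $Y$ solves the Jacobi equation, it is smooth in $(r,\omega)$ up to $r=0$. Write $Y=y(\omega)+rz(\omega)+O(r^2)$. The leading orders of \eqref{K1} give
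\begin{align}
g(\partial_Ay,l)&=0\,,&g(\partial_{(A}y,\partial_{B)}l)&=0\,,\label{yeq}\\
g(z,l)&=0\,,&g(\partial_{(A}z,\partial_{B)}l)&=c\,\gamma_{AB}\,.\label{zeq}
\end{align}

Let $\varphi=g(y,l)$. From \eqref{yeq} and $D_AD_Bl=-\gamma_{AB}\,\omega$ we get
\[
D_A\varphi=g(y,\partial_Al)\,,\qquad D_AD_B\varphi=-\gamma_{AB}\,g(y,\omega)\,.
\]
On a round sphere of dimension at least two, a function with pure-trace Hessian is affine in $\omega$. So $\varphi=g(y_0,l)$ for a constant vector $y_0$. The last display then shows that $y-y_0$ is orthogonal to $l$, $\partial_Al$ and $\omega$. Hence $y=y_0$.

By \eqref{zeq} we can write $z-cl=\zeta^A\partial_Al+\psi l$, with $D_{(A}\zeta_{B)}+\psi\gamma_{AB}=0$. Thus $\zeta$ is a conformal Killing field and determines $\psi$. The space of these has dimension $n(n+1)/2$. The fields $z-cl=Ll$, with $L\in\mathfrak{so}(T_OM)$, already form a space of solutions of that dimension. Hence $z=(L+c)l$ for a constant $L$.

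Now $\nabla_\ell Y$ and $r^{-1}\nabla_{J_A}Y$ are smooth up to $r=0$, with values $(L+c)l$ and $(L+c)\partial_Al$. It follows that $F$ is smooth up to $r=0$, with the $\omega$-independent value $F_0=g((L+c)\,\cdot\,,\cdot)$. Consequently $\nabla_{J_A}F=O(r)$, and $B$ is bounded near $r=0$ in the frame $(\ell,e_A)$.

Since $\tau=(n-1)/r+O(r)$, the only solutions of $(\partial_r+\tau)\phi=0$ or $(2\partial_r+\tau)\phi=0$ that are bounded near $r=0$ vanish. Each regular point is joined to $O$ by a generator made of regular points. Lemma~\ref{LB} therefore gives, on all of $C_O^\reg$ and in this order, $B(\ell,J_A)=0$, $B_{CC}=0$ and $B_{AB}=0$.
\end{proof}

\subsection{Crossing the cut locus}

In this subsection $K$ denotes either $\{O\}$ or $S$, and $C=\partial J^+(K)$. We assume that
\begin{equation}\label{H}
\parbox{0.8\textwidth}{$s$ is a smooth jet along $C^\reg$ which satisfies \eqref{T} in all tangent directions and extends continuously to $K$.}
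\end{equation}
Transport along the generators extends $s$ smoothly along each sheet through a crease. This defines two limits $s_a=(Y_a,F_a)$, $a=1,2$, on the crease.

\begin{lemma}\label{Lglue}
Under \eqref{H}, $s$ is locally Lipschitz on $K\cup C^\reg$. If $s_1=s_2$ on every crease, then $s$ is the restriction of the jet of a smooth solution of \eqref{hom} on $J^+(K)$.
\end{lemma}

\begin{proof}
The jet $s$ is obtained from $s|_K$ by solving a linear ODE along the generators. By Lemma~\ref{Lcut}(1) it is bounded on the regular part of any compact subset of $C$. Regard it as a function of $x\in\mathcal B$ in a small chart \eqref{chart}. By \eqref{T}, its gradient is bounded on the regular set.

The point $O$, the surface $S$ and the creases project locally to smooth submanifolds of $\mathcal B$ of positive codimension. Wherever $s$ is continuous across these, it is locally Lipschitz with the same gradient bound. This proves the first claim.

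If $s_1=s_2$ on all creases, the remaining points project to a closed set of vanishing $(n-1)$-dimensional Hausdorff measure, by Lemma~\ref{Lcut}(3). Almost every line parallel to a coordinate axis misses that set. On these lines $s$ is Lipschitz with a uniform constant, so $s\in W^{1,\infty}(\mathcal B)$. Its Lipschitz representative agrees with $s$ on $C^\reg$, which has full measure. Theorem~\ref{Tlip} now applies with $\Omega=I^+(K)$.
\end{proof}

\begin{lemma}\label{Ljump}
Assume \eqref{H} and let $\Gamma$ be a crease.
\begin{enumerate}
\item If $s_1=s_2$ at one point of $\Gamma$, then $s_1=s_2$ on $\Gamma$.
\item Suppose that $Y_1=Y_2$ on $\Gamma$. If \eqref{K3} holds at one point of $\Gamma$, or if $\Gamma$ is not horizon-like, then $s_1=s_2$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $s_1-s_2$, defined up to sign, solves the linear system \eqref{T} along $\Gamma$. This proves point 1.

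Suppose that $Y_1=Y_2$. The form $F_1-F_2$ is antisymmetric, and by the first equation in \eqref{T} it annihilates $T\Gamma$. So $F_1-F_2=\kappa\epsilon$, where $\epsilon$ is the unit area form of the normal plane. Moreover,
\begin{equation}\label{boost}
\kappa\,\epsilon(\ell_1,\ell_2)=g(\nabla_{\ell_1}Y,\ell_2)+g(\nabla_{\ell_2}Y,\ell_1)-2c\,g(\ell_1,\ell_2)\,.
\end{equation}
If \eqref{K3} holds at one point, we conclude by point 1.

It remains to show that $\Gamma$ is horizon-like if $\kappa$ vanishes nowhere. The second equation in \eqref{T} gives $\nabla_v(\kappa\epsilon)=0$ for $v\in T\Gamma$. Hence the normal planes are parallel along $\Gamma$, and $\chi=0$ at $\Gamma$ on both sheets.

To control the derivatives of $\chi$, let $Z=C\setminus(K\cup C^\reg)$. This set is closed and past compact, so $M'=M\setminus J^+(Z)$ is open. It contains the causal past of each of its points, and is therefore globally hyperbolic. A point of $C$ lying causally before a regular point is on its generator, so $C\cap M'=K\cup C^\reg$. By the first claim of Lemma~\ref{Lglue} and Theorem~\ref{Tlip}, there is a solution $X'$ of \eqref{hom} on $J^+(K)\cap M'$ with jet $s$.

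Homotheties preserve the connection, so $\Lie_{X'}\nabla^j\mathrm{Riem}=0$ for all $j\ge0$, with $\mathrm{Riem}$ of type $(1,3)$. These are pointwise linear equations for the jet of $X'$. They hold on $C^\reg$, hence for $s_1$ and $s_2$, and hence for their difference $(0,\kappa\epsilon)$. Thus every $\nabla^j\mathrm{Riem}$ is invariant under boosts of the normal plane of $\Gamma$.

Take $\ell=\ell_a$, and take the $e_A$ tangent to $\Gamma$ at the point considered. The component $\partial_r^j\big(R(e_A,\ell,\ell,e_B)\big)$ has boost weight $j+2$, so it vanishes there. The Riccati equation
\[
\partial_r\chi_{AB}+\chi_{AC}\chi_{CB}=R(e_A,\ell,\ell,e_B)\,,
\]
together with $\chi|_\Gamma=0$, shows that $\chi$ vanishes to infinite order.
\end{proof}

\subsection{Proof of Theorem~\ref{Tcone}}\label{ssproof}

If $X$ exists, (i)--(iv) follow from \eqref{hom} and \eqref{T}.

Conversely, assume (i)--(iv). By Lemma~\ref{Lvertex} the jet of $Y$ satisfies \eqref{H}. By (iii), (iv) and Lemma~\ref{Ljump}, its two limits agree on every crease. Lemma~\ref{Lglue} provides $X$. The jet of any solution on $C_O^\reg$ is determined by $Y$, which gives uniqueness.

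The statement about (ii) follows from Lemma~\ref{LB}(1). If $\tau$ has no zero of infinite order along any generator, then $\{\tau\neq0\}$ is dense in $C_O^\reg$ and no crease is horizon-like. \qed

\subsection{The KID equations in some special cases}\label{ssspecial}

\subsubsection{An algebraic form of the conditions}

For a jet $s=(Y,F)$ put
\begin{align*}
Q_{\alpha\beta\nu\rho}={}&Y^\sigma\nabla_\sigma R_{\alpha\beta\nu\rho}+F_\alpha{}^\sigma R_{\sigma\beta\nu\rho}+F_\beta{}^\sigma R_{\alpha\sigma\nu\rho}\\
&+F_\nu{}^\sigma R_{\alpha\beta\sigma\rho}+F_\rho{}^\sigma R_{\alpha\beta\nu\sigma}-2cR_{\alpha\beta\nu\rho}\,.
\end{align*}

\begin{corollary}\label{Calg}
Let $n\ge3$. Let $s_0$ be a jet at $O$, and let $s$ be obtained by solving \eqref{T} along the generators. Then $s_0$ is the jet of a smooth solution of \eqref{hom} on $J^+(O)$ if and only if
\begin{enumerate}
\item[(a)] $Q(\ell,v,\ell,w)=0$ for all $v,w$ tangent to $C_O^\reg$, and
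\item[(b)] $s_1=s_2$ at one point of each crease.
\end{enumerate}
\end{corollary}

\begin{proof}
For the jet of a solution, $Q$ is the vanishing tensor $\Lie_XR-2cR$, so the conditions are necessary.

For the converse, let $J=J_A$ and define
\[
\alpha=g(\nabla_JY,\cdot)-F(J,\cdot)\,,\qquad\beta=\nabla_JF-R(Y,J,\cdot,\cdot)\,.
\]
Both vanish at $r=0$. Commuting $\nabla_\ell$ with $\nabla_J$, and using the first and second Bianchi identities respectively, gives
\[
\nabla_\ell\alpha=\beta(\ell,\cdot)\,,\qquad\nabla_\ell\beta=R(\alpha^\sharp,\ell,\cdot,\cdot)-Q(\ell,J,\cdot,\cdot)\,.
\]
By (a), $Q(\ell,J,\ell,\cdot)$ is proportional to $g(\ell,\cdot)$. So $\alpha^\sharp$ solves the Jacobi equation modulo $\ell$ with zero initial data, and is proportional to $\ell$. This implies \eqref{K1}. Equation \eqref{K2} holds by construction.

By Lemma~\ref{Lvertex} the jet $(Y,\hat F)$ of $Y$ satisfies \eqref{H}. At $O$ we have $\hat F(l,\cdot)=F(l,\cdot)$ for all null $l$. So $\hat F=F$ at $O$, and by transport everywhere. Lemmas~\ref{Ljump}(1) and \ref{Lglue} finish the proof.
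\end{proof}

The Killing algebra of $J^+(O)$ is thus found from ODEs along the generators and linear algebra.

Condition (b) holds automatically on a crease that contains a curve of finite length, in an auxiliary Riemannian metric, converging to a point with a single generator. Indeed, both generators converge to that one by Lemma~\ref{Lcut}(1). Hence $s_1-s_2\to0$ along the curve, and Gronwall's inequality applied to \eqref{T} gives $s_1=s_2$.

\subsubsection{Compact cones}

\begin{corollary}
If $C_O$ is compact, the field $X$ of Theorem~\ref{Tcone} extends to a solution of \eqref{hom} on all of $M$.
\end{corollary}

\begin{proof}
Write $M=\R\times\Sigma_0$, with Cauchy slices $\{t\}\times\Sigma_0$ and timelike $t$-lines. The projection of $C_O$ to $\Sigma_0$ has open and compact image, so it is onto. Hence $M\setminus I^+(O)$ lies to the past of a slice and is future compact. Apply the last part of Theorem~\ref{Tlip}.
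\end{proof}

The flat spacetime $\R\times(\R^n/\mathbb Z^n)$ is an example. Here $C_O^\reg$ is the part of the Minkowski cone over the open cube $|x^i|<1/2$, and $\tau>0$. The rotation $x^1\partial_2-x^2\partial_1$ satisfies (i), (ii) and (iv), but jumps at the creases. So (iii) cannot be dropped.

\subsubsection{Dimension $2+1$}

The cone of three-dimensional Minkowski spacetime, parameterized by $r(1,\cos\phi,\sin\phi)$, has induced metric $r^2d\phi^2$. For any smooth periodic $\zeta$, the superrotation
\[
Y=\zeta(\phi)\,\partial_\phi-r\zeta'(\phi)\,\partial_r
\]
is tangent to the cone and preserves this metric, so \eqref{K1} holds with $c=0$. Its Cartesian components are linear in $r$. Hence \eqref{K2} holds and $Y$ is continuous at $O$. These fields form an infinite-dimensional space, while the Killing algebra has dimension six. The hypothesis $n\ge3$ is therefore necessary, both in Theorem~\ref{Tcone} and in~\cite[Theorem~1.1]{CP}.

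\section{Two intersecting null hypersurfaces}\label{ssurf}

\subsection{Proof of Theorem~\ref{Tsurf}}

Necessity follows from \eqref{hom} and \eqref{T}. For sufficiency, let $(Y,F_a)$ be the jet of $Y$ on $N_a$, and let $B_a$ be the tensor of Lemma~\ref{LB}.

On $S$ the form $F_1-F_2$ is antisymmetric and annihilates $TS$. By \eqref{K3} and the identity \eqref{boost}, it vanishes. So the jet is continuous at $S$, and for $v\in TS$ the two-form
\[
\beta_v=\nabla_vF-R(Y,v,\cdot,\cdot)
\]
is the same for both hypersurfaces. For $w\in TS$, \eqref{Bform} gives
\[
B_1(v,w)\,g(\ell_1,\cdot)=\beta_v(w,\cdot)=B_2(v,w)\,g(\ell_2,\cdot)\,.
\]
Hence $B_a(v,w)=0$. Equation \eqref{K4} says that $\beta_v(\ell_1,\ell_2)=0$, which by \eqref{Bform} means $B_1(v,\ell_1)=B_2(v,\ell_2)=0$.

By (ii), $B(\ell,\ell)=0$ on $C_S^\reg$. The ODEs of Lemma~\ref{LB} are regular up to $S$ and have zero data there. So $B=0$ on $C_S^\reg$, and \eqref{H} holds. Lemmas~\ref{Ljump} and \ref{Lglue} give $X$. \qed

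\subsection{Horizon-like creases}

Let $M=\R^{1,1}\times\mathbb T^{n-1}$ be flat, and let $S=\{t=0,\ x=\pm1\}$. The two inner null hypersurfaces meet at the horizon-like crease $\{t=1,\ x=0\}$. Put $Y=0$ on the hypersurfaces issued from $x=-1$, and $Y=x\partial_t+(t-1)\partial_x$ on those issued from $x=1$. The second field is a Killing vector which vanishes on the crease. All conditions of Theorem~\ref{Tsurf} hold except (iv), so (iv) cannot be omitted there.

We do not know whether (iv) can fail on a light-cone when (i)--(iii) hold.

\appendix

\section{The null cut locus}

The lemma below is essentially known. See~\cite{IT,AG} for Riemannian cut loci, and Gadioux and Reall~\cite{GR} for horizons and for surfaces of codimension two. We include a proof that covers both cases needed here.

Let $K$ be $\{O\}$ or $S$, and let $C=\partial J^+(K)$. Let $\Lambda$ be the $n$-dimensional manifold of non-zero future null normals to $K$ in the domain of $\exp$, and put $E=\exp|_\Lambda$. We identify the generators of $p\in C\setminus K$ with the points of $E^{-1}(p)$, and call $v\in\Lambda$ \emph{degenerate} if $dE(v)$ is not injective.

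We use the following standard facts~\cite{ONeill,BEE}. Every point of $C\setminus K$ has a generator. Interior points of generators are regular. The set $K\cup C^\reg$ contains a neighborhood of $K$ in $C$. The end points of a causal curve which is not a null pregeodesic are chronologically related.

\begin{lemma}\label{Lcut}
\begin{enumerate}
\item The generators of the points of a compact subset of $C$ form a relatively compact subset of the domain of $\exp$.
\item $C^\reg$ is open in $C$ and is a smooth null hypersurface. Near a crease point, $C$ consists of two sheets of $C^\reg$ and their transverse intersection, which is made of crease points.
\item The set of points of $C\setminus K$ which are neither regular nor crease points is closed, and has vanishing $(n-1)$-dimensional Hausdorff measure $\mathcal H^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\mathcal Q\subset C$ be compact, and let $r_jl_j$ be generators of points of $\mathcal Q$, with $l_j$ normalized. After passing to a subsequence, $l_j\to l$. The geodesic with tangent $l$ is outside the compact set $J^+(K)\cap J^-(\mathcal Q)$ at some parameter $r_*$ in its domain. The same holds for $l_j$ when $j$ is large, so $r_j<r_*$.

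2. Suppose that $p$ has $m\le2$ generators $v_a$, all non-degenerate. Small neighborhoods $W_a$ of the $v_a$ are embedded by $E$ as null hypersurfaces $\{x^0=f_a(x)\}$ in a chart \eqref{chart}. These lie in $J^+(K)$, so $f_a\ge f$. By point 1, all generators of points near $p$ lie in $\bigcup W_a$. Hence $f=\min_af_a$, and the generators of $(f(x),x)$ correspond to the indices with $f_a(x)=f(x)$. Distinct generators have distinct directions at $p$, so $df_1\ne df_2$ there.

3. Closedness follows from point 2. Each point in question has either three non-degenerate generators or a degenerate one.

Cover the non-degenerate part of $\Lambda$ by countably many open sets embedded by $E$. Three pairwise non-proportional null vectors are linearly independent. So points of the first kind lie in countably many transverse triple intersections, each of dimension $n-2$.

For points of the second kind we use the Sard--Federer theorem~\cite[3.4.3]{Federer}: a smooth map sends the set where its rank is at most $n-2$ to an $\mathcal H^{n-1}$-null set. Applied to $E$, this leaves the generators in
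\[
W=\{v\in\Lambda:\operatorname{rank}dE(v)=n-1\}\,.
\]
We show that $W$ is a hypersurface, and that $E|_W$ has rank at most $n-2$ at every $v\in W$ with $E(v)\in C$. A second application of the theorem then ends the proof.

Use coordinates $(r,x^A)$ on $\Lambda$, with $\ell=\partial_rE$ and $J_A=\partial_AE$. Let $\mathcal J$ be the matrix of the map $\xi\mapsto\xi^AJ_A$ modulo $\ell$ in a parallel frame $e_B$. At $v\in W$ the kernel of $\mathcal J$ is spanned by some $\xi$, and $J=\xi^AJ_A$ is proportional to $\ell$ there.

The vector $\nabla_\ell J$ is not proportional to $\ell$ at $v$. Otherwise $J$ would be proportional to $\ell$ along the whole geodesic, whereas $\mathcal J$ is invertible for small $r>0$. Also $g(\nabla_\ell J,J_B)=g(J,\nabla_\ell J_B)=0$ at $v$. So $(\partial_r\mathcal J)\xi$ is non-zero and orthogonal to the range of $\mathcal J$, which gives $\partial_r\det\mathcal J\ne0$. Thus $W$ is a hypersurface transverse to $\partial_r$.

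Suppose that $E|_W$ is an immersion at $v$. Near $v$, the image of $TW$ is then the whole range of $dE$. Hence there is a smooth field $\Xi$ on $W$ with $dE(\Xi)=\ell$. The difference $\Xi-\partial_r$ is a non-zero element of $\ker dE$. Therefore $\nabla_\Xi\ell$ is a non-zero multiple of $\nabla_\ell J$, and is not proportional to $\ell$.

The integral curve of $\Xi$ ending at $v$ is thus mapped to a future-directed null curve in $J^+(K)$ which is not a pregeodesic. It follows that $E(v)\in I^+(K)$, so $E(v)\notin C$.
\end{proof}

\end{document}
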